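# Sharp threshold for the fluctuation induced instability of a trapped dark soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when quantum depletion destabilizes a dark soliton in a harmonically trapped quasi-1D condensate at zero temperature. We work with the Hartree-Fock-Bogoliubov equations in the Popov approximation, retain all quasiparticle modes, and take the Thomas-Fermi limit. The outcome depends on one parameter, $\Gamma=g\mu^{5/2}$ in oscillator units. Among weakly depleted states, we prove that a stable self-consistent soliton exists for $\Gamma<35/(8\sqrt6)$ and that none exists for larger $\Gamma$. Below the threshold there are two branches, whose anomalous mode frequencies solve an explicit cubic equation. The limiting branches merge at $1/\sqrt6$ times the trap frequency, so the soliton is lost before its anomalous mode goes soft.

## I. Introduction

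Dark solitons are among the simplest macroscopic excitations of a Bose-Einstein condensate (BEC). They have been created by phase imprinting [1,2], and their oscillations have been followed in elongated traps [3,4]. Since the condensate density vanishes in the notch, a soliton is unusually sensitive to atoms outside the condensate.

In Gross-Pitaevskii (GP) theory the soliton has an anomalous mode, whose frequency tends to $\omega_z/\sqrt2$ in the Thomas-Fermi (TF) limit [5,6]. The stationary state was constructed in this limit in Ref. [7]. For an untrapped soliton, a weak external potential acts through an effective potential for the soliton position [8], and a repulsive barrier in the notch produces an imaginary frequency [8–10].

Quantum fluctuations supply such a barrier. Law, Leung and Chu found numerically that the depletion concentrates in the notch [11]. Dziarmaga and Sacha obtained its $\mathrm{sech}^4$ profile by keeping only the anomalous mode of the GP soliton [12]. The Hartree-Fock-Bogoliubov theory with Popov approximation (HFB-Popov) [13] feeds this density back into the equations. For vortices, the feedback lifts the anomalous mode to positive energy [14]. For solitons, Roy and Angom found numerically that it causes a dynamical instability [15]. For one set of parameters they observed the anomalous mode turn imaginary and then reappear below a critical notch density. To our knowledge, neither the parameter range of this instability nor the existence of a self-consistent soliton has been established.

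In the present work we settle both questions for weakly depleted states in the TF limit. We obtain the instability boundary in closed form, prove that it is sharp, and find a second branch of solitons. The limiting frequency, the $\mathrm{sech}^4$ shape and the effective potential are ideas from Refs. [5,6,8,12]. The new step is to solve the feedback problem while controlling the entire quasiparticle spectrum.

## II. Theory

### A. HFB-Popov equations

We use axial oscillator units and a coupling constant $g>0$. With $\hat h=-\frac12\partial_z^2+\frac12z^2-\mu$, the zero-temperature equations for a real condensate wave function are [13,15]

$$
\begin{aligned}
\hat h\phi+g(\phi^2+2\tilde n)\phi&=0,\\
(\hat h+2g\phi^2+2g\tilde n)u_j-g\phi^2v_j&=\omega_ju_j,\\
-(\hat h+2g\phi^2+2g\tilde n)v_j+g\phi^2u_j&=\omega_jv_j,
\end{aligned}
\qquad \tilde n=\sum_jv_j^2 .
$$

As in Ref. [15], the sum runs over modes of positive frequency. They are normalized by $\int(u_j^2-v_j^2)\,dz=\sigma_j=\pm1$, and a mode with Krein sign $\sigma_j=-1$ is called anomalous. One may instead use the positive-norm partner of that mode, which interchanges its $u$ and $v$. Our proofs cover both conventions.

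### B. Scaling and stability

Put

$$
\varepsilon=1/\mu,\quad x=\sqrt\mu\,z,\quad \phi=\sqrt{\mu/g}\,f,\quad V=\tfrac12\varepsilon^2x^2,\quad W=2g\tilde n/\mu,\quad E_j=\varepsilon\omega_j .
$$

Normalize the modes in the variable $x$, and set $a=u-v$ and $b=u+v$. The equations become

$$
L_-f=0,\qquad L_+a_j=E_jb_j,\qquad L_-b_j=E_ja_j, \tag{1}
$$

$$
W=2\Gamma\varepsilon^3n,\qquad n=\sum_jv_j^2,\qquad \Gamma=g\mu^{5/2}, \tag{2}
$$

where $L_-=-\frac12\partial_x^2+V+W+f^2-1$ and $L_+=L_-+2f^2$. We write $\langle\cdot,\cdot\rangle$ for the $L^2(\mathbb R)$ product and $q_\pm$ for the quadratic forms of $L_\pm$.

We call $W$ *admissible* if it is even, measurable and satisfies

$$
0\le W\le\varepsilon^{2/3},\qquad\text{that is,}\qquad 0\le 2g\tilde n\le\mu^{1/3}. \tag{3}
$$

This is our definition of weak depletion: the noncondensate mean field does not exceed the energy scale of the condensate surface. For small $\varepsilon$, an admissible $W$ determines a unique decaying odd solution $f$ that is positive for $x>0$. It is the positive minimizer of the GP energy on the half-line, and uniqueness follows from the standard argument of Ref. [16].

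We call an admissible $W$ *stable* if three conditions hold:

- All frequencies in Eq. (1) are real.
- The only zero mode is the Goldstone mode $(a,b)=(0,f)$.
- Each eigenspace with $E>0$ has a real basis of definite parity with $\langle a_j,b_k\rangle=\sigma_j\delta_{jk}$.

These conditions provide the normalized modes needed to define $n$. They imply

$$
q_+(a_j,a_k)=q_-(b_j,b_k)=\sigma_jE_j\delta_{jk}. \tag{4}
$$

A *stable self-consistent soliton* is a stable $W$ that satisfies Eq. (2).

Throughout, $\varepsilon$ is small, and the positive constants $C,c$ do not depend on $\varepsilon$, $g$ or $W$. The symbol $o(1)$ denotes a quantity that tends to zero with $\varepsilon$, uniformly in $g$, $W$ and $x$.

## III. The dark soliton

In this section $W$ is any admissible potential. Let $X=\sqrt2/\varepsilon$ be the TF radius, and define

$$
U=|1-V|+\varepsilon^{2/3},\qquad \|a\|_*^2=\int(a'^2+Ua^2),\qquad p(x)=1+\min(|x|,X).
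$$

The Sobolev inequality on intervals of length $cU^{-1/2}$ gives

$$
a(x)^2\le CU(x)^{-1/2}\|a\|_*^2\le Cp(x)\|a\|_*^2. \tag{5}
$$

### A. Density profile

**Lemma 1.**

(a) $|f|\le1$, and $f\to\tanh x$ in $C^1$ on bounded intervals.

(b) $cU\le f^2\le CU$ on $[1,X+\varepsilon^{-1/3}]$. For each $\eta>0$ there is $K$ such that $|f^2/(1-V)-1|\le\eta$ on $[K,X-K\varepsilon^{-1/3}]$.

(c) $f(x)\le Cf(y)e^{-c\sqrt{U(y)}(x-y)}$ for $X\le y\le x$.

*Proof.* The maximum principle gives $|f|\le1$. Consider an interval of length $\ell$ in $x>0$ on which $D_-\le1-V-W\le D_+$. By comparison, $f$ lies above the positive Dirichlet solution of $-\frac12y''+y^3=D_-y$, when that solution exists. It lies below the solution with $D_+$ that blows up at both ends. As $\ell\sqrt{D_\pm}\to\infty$, the midpoint values of these solutions are asymptotic to $\sqrt{D_\pm}$. For $D_+>0$ the upper one is always at most $C(\sqrt{D_+}+1/\ell)$.

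For $K\le x\le X-K\varepsilon^{-1/3}$, use the interval centered at $x$ with $\ell=K^{1/4}U(x)^{-1/2}$. On it, $D_\pm=(1-V(x))(1+O(1/K))$. This proves the second statement of (b).

The choice $\ell=U^{-1/2}$ gives $f^2\le CU$ in the remaining zones. These zones have length $O(U^{-1/2})$ and satisfy $|f''/f|\le CU$, so Harnack's inequality extends the lower bound to them.

Every local limit of $f$ solves the homogeneous GP equation, vanishes at $0$ and tends to $1$. It is therefore $\tanh x$. Finally, $f''\ge2(V-1)f$ on $[X,\infty)$. Thus $f$ decreases there, and comparison with an exponential beyond $X+\varepsilon^{-1/3}$ gives (c). ∎

We shall use the following consequences:

$$
\int\frac{f^2}{U}\le CX,\qquad f(x)^2\int_1^xf^{-2}\le Cp(x)\ \ (x\ge1),\qquad \int_x^\infty f^2\le \frac{Cf(x)^2}{\sqrt{U(x)}}\ \ (x\ge X). \tag{6}
$$

Also, $f=f'(0)x\,(1+O(x^2))$ near the origin.

### B. Translational mode

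Let $\nu$ be the lowest eigenvalue of $L_+$. Its normalized eigenfunction $w$ is even and positive.

**Lemma 2.** For odd $a$, $q_+(a)\ge c\|a\|_*^2$. If $\nu\le0$, the following also hold.

(a) $w\to w_0=\frac{\sqrt3}{2}\,\mathrm{sech}^2x$ in $C^1$. Moreover, $w+|w'|\le Ce^{-c|x|}$, and $w/f\le Ce^{-c\min(x,X)}$ for $x\ge1$.

(b) $q_+(a)\ge c\|a\|_*^2$ for all $a\perp w$.

(c) The eigenvalue satisfies

$$
\tfrac43\nu=-\varepsilon^2+\int W\,(\mathrm{sech}^2x\tanh x)'\,dx+o(1)\Big(\varepsilon^2+\int We^{-c|x|}dx\Big). \tag{7}
$$

In particular, $|\nu|\le C\varepsilon^{2/3}$.

*Proof.* If $a(0)=0$, then $q_-(a)=\frac12\int f^2[(a/f)']^2\ge0$, so

$$
q_+(a)\ge2\int f^2a^2. \tag{8}
$$

Add a small multiple of the bound $q_+(a)\ge\int[\frac12a'^2+(V-1)a^2]$. Lemma 1(b) controls the region $|x|\ge1$, and $\int_{-1}^1a^2\le\frac18\int a'^2+C\int f^2a^2$ controls the rest. Hence $q_+(a)\ge c\|a\|_*^2$ whenever $a(0)=0$.

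For even $a$, take smooth even cutoffs with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $|x|\le\ell$ and $\chi_1=0$ for $|x|\ge2\ell$. For $\ell\le X/4$,

$$
q_+(a)\ge q_+(\chi_1a)+q_+(\chi_2a)-C\ell^{-2}\|a\|_*^2. \tag{9}
$$

On the support of $\chi_1$, with $\ell$ fixed, $L_+$ tends to $L_+^0=-\frac12\partial_x^2+2-3\,\mathrm{sech}^2x$. The even spectrum of $L_+^0$ is $\{0\}\cup[2,\infty)$, with kernel spanned by $w_0$. Choosing $\ell$ large gives

$$
q_+(a)\ge c\|a\|_*^2-C\langle a,w_0\rangle^2. \tag{10}
$$

Now let $\nu\le0$. Equation (10) bounds $\|w\|_*$. On $[K,X/2]$ we have $w''\ge w$ by Lemma 1(b), so $w\le Ce^{-x}$ up to $X/4$.

For $x>0$ we have $(fw'-f'w)'=2(2f^2-\nu)fw>0$, and the Wronskian vanishes at infinity. Thus $w/f$ decreases. Together with Lemma 1(c) and the equation for $w$, this gives the bounds in (a). Any limit of $w$ is then a normalized positive eigenfunction of $L_+^0$, and so equals $w_0$.

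For $a\perp w$ we have $\langle a,w_0\rangle=o(1)\|a\|_*$, so Eq. (10) gives (b).

Finally, integration by parts and $L_-f=0$ give the exact identity

$$
\nu\langle w,f'\rangle=\int(V+W)(wf)'\,dx .
$$

Insert (a) and use $\int\mathrm{sech}^4x\,dx=4/3$ and $\int x\,\mathrm{sech}^2x\tanh x\,dx=1$. This yields Eq. (7). ∎

### C. Phase fluctuations

Since $f$ has one zero, Sturm's theorem shows that $L_-$ has exactly one negative eigenvalue and is invertible on even functions. The trial function $\mathrm{sech}\,x$ shows that this eigenvalue is below $-1/4$. Hence $L_-^{-1}\ge-4$ on even functions. Put $\beta=L_-^{-1}w$ and $\kappa=\langle w,\beta\rangle$.

**Lemma 3.** Let $\nu\le0$.

(a) $\kappa\to-3/2$, $|\beta|\le C$ and $\int\beta^2/U\le C/\varepsilon$.

(b) For even $a\perp w$, $\langle a,L_-^{-1}a\rangle\le\frac32\varepsilon^{-2}q_+(a)$.

(c) Apart from the Goldstone mode, the odd modes have real frequencies. Those with $E_j>0$ have $\sigma_j=1$ and $E_j\ge c\varepsilon$.

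(d) For even $b$, $b(x)^2\le Cp(x)\,[\,q_-(b)+C\langle b,w\rangle^2\,]$.

*Proof.* For even $a$, let $b=L_-^{-1}a$ and $m(x)=\int_x^\infty fa$. The Wronskian satisfies $fb'-f'b=2m$. Thus $(b/f)'=2m/f^2$ and $b(0)=-2m(0)/f'(0)$. Integration by parts gives

$$
\langle a,L_-^{-1}a\rangle=M(a):=4\lim_{r\downarrow0}\Big[\int_r^\infty\frac{m^2}{f^2}\,dx-\frac{m(0)^2}{f'(0)^2r}\Big]. \tag{11}
$$

(a) For $a=w$, Lemmas 1 and 2 give $m/f^2\le Ce^{-c\min(x,X)}$ for $x\ge1$. We may therefore pass to the limit in Eq. (11). The limiting functions are $f=\tanh x$ and $m=\frac{\sqrt3}{4}\mathrm{sech}^2x$, which give $-3/2$.

The initial data bound $\beta$ on $[0,1]$. Integrating $(\beta/f)'$ gives $|\beta|\le Cf(1+xe^{-cX})$ for $x\ge1$. Equation (6) and Lemma 1(c) complete (a).

(b) Use Eq. (9) with $\ell=\varepsilon^{-1/2}$, the bound $q_+(\chi_1a)\ge\nu\|\chi_1a\|^2$, Eq. (8) and Lemma 2(b). They give

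$$
4\int_{2\ell}^\infty f^2a^2\le(1+o(1))\,q_+(a).
$$

Since $\int_X^\infty f^2/U\le C\varepsilon^{-1/3}$, the Cauchy-Schwarz inequality yields, for $0\le x\le X$,

$$
|m(x)|\le\tfrac12(1+o(1))\sqrt{(X-x)\,q_+(a)}+C\big(\varepsilon^{-1/6}+\ell^{1/2}\mathbf 1_{x\le2\ell}\big)\|a\|_* .
$$

By Lemma 1(b) and dominated convergence,

$$
\int_1^X\frac{X-x}{f^2}\,dx=(1+o(1))X^2\int_0^1\frac{dy}{1+y}=\frac{2\ln2+o(1)}{\varepsilon^2}.
$$

The squared error terms contribute at most $C(\varepsilon^{-4/3}|\ln\varepsilon|+\ell^2)\|a\|_*^2$ to Eq. (11). For $x\ge X$ we have $m^2/f^2\le CU^{-3/2}\|a\|_*^2$, which contributes $C\varepsilon^{-4/3}\|a\|_*^2$.

On $[0,1]$ we have $m=m(0)+O(x^2)\|a\|_*$ and $m(0)^2\le CX\|a\|_*^2$. This interval contributes $O(\varepsilon^{-1})\|a\|_*^2$. Therefore

$$
M(a)\le(2\ln2+o(1))\,\varepsilon^{-2}q_+(a),
$$

and $2\ln2<3/2$.

(c) On odd functions $L_+>0$ and $L_-\ge0$. The squared frequencies are thus eigenvalues of the nonnegative self-adjoint operator $L_+^{1/2}L_-L_+^{1/2}$, and the Krein signs are positive.

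A mode with $E>0$ has $a\perp f$, so $m(0)=0$. The integration by parts above now gives $q_+(a)=E^2M(a)$. The bound on $M(a)$ applies unchanged, so $E^2\ge\frac23\varepsilon^2$.

(d) Let $G_x=L_-^{-1}(\delta_x+\delta_{-x})/2$ for $x\ge0$. Then $G_x(x)=f(x)\tilde f(x)$, where $\tilde f$ is the even solution of $L_-\tilde f=0$ with $f\tilde f'-f'\tilde f=1$. Equation (6) gives $|G_x(x)|\le Cp(x)$.

Since $q_-(\beta)=\kappa<0$, the form $q_-$ is positive on the $q_-$-orthogonal complement of $\beta$. Project $b$ and $G_x$ onto that complement and apply the Cauchy-Schwarz inequality:

$$
\Big(b(x)-\frac{\langle b,w\rangle}{\kappa}\beta(x)\Big)^2\le\Big(q_-(b)+\frac{\langle b,w\rangle^2}{|\kappa|}\Big)\Big(G_x(x)+\frac{\beta(x)^2}{|\kappa|}\Big).
$$

Part (a) now gives (d). ∎

## IV. Results and Discussions

### A. Instability threshold

The central relation is

$$
\Omega\Big(\frac12-\Omega^2\Big)=\frac{8}{105}\,\Gamma . \tag{12}
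$$

For $\Omega>0$ the left side is largest at $\Omega=1/\sqrt6$. There are two positive roots $\Omega_-<\Omega_+$ precisely when $\Gamma$ is below

$$
\Gamma_c=\frac{35}{8\sqrt6}\approx1.786 .
$$

**Theorem.** *For every $\eta>0$ there is $\mu_0$ such that the following hold for all $\mu\ge\mu_0$ and all $g>0$.*

*(i) Every stable self-consistent soliton has exactly one anomalous mode. Its frequency $\Omega$, in units of $\omega_z$, and the noncondensate density satisfy*

$$
\Big|\frac12-\Omega^2-\frac{8\Gamma}{105\,\Omega}\Big|\le\eta,\qquad
\Big|\frac{8\Omega}{\mu^{3/2}}\,\tilde n(z)-\mathrm{sech}^4(\sqrt\mu\,z)\Big|\le\eta\,(1+\sqrt\mu\,|z|).
$$

*(ii) If $\Gamma\ge\Gamma_c+\eta$, there is no stable self-consistent soliton.*

*(iii) If $\Gamma\le\Gamma_c-\eta$, there is one with $|\Omega-\Omega_+|\le\eta$. If also $\Gamma\ge\eta$, there is a second one with $|\Omega-\Omega_-|\le\eta$.*

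By Lemma 1, the condensate contains $N=(1+o(1))\frac{4\sqrt2}{3}\mu^{3/2}/g$ atoms. To leading order, the existence condition $\Gamma<\Gamma_c$ can therefore be written in either of the forms

$$
N>\frac{64\sqrt3}{105}\,\mu^4\approx1.056\,\mu^4,\qquad N<\frac{4\sqrt2}{3}\,\Gamma_c^{3/5}g^{-8/5}\approx2.67\,g^{-8/5}.
$$

The first is convenient at fixed $\mu$, and the second at fixed $g$. The next four subsections prove the theorem.

### B. Anomalous mode

For a stable $W$, decompose $a_j=s_jw+a_j^\perp$ with $a_j^\perp\perp w$, and put

$$
S=\sum_{0<E_j\le3}s_j^2 .
$$

The operator $A=L_-+f^2$ satisfies $A\ge-1$ and $(A+E_j)v_j=f^2u_j$. Modes with $E_j>3$ thus have $\|v_j\|\le\|u_j\|/2$, and so $\sigma_j=1$. We label the anomalous mode by a star.

**Lemma 4.**

(a) If $\nu>0$, there is an imaginary frequency. If $W$ is stable, then $\nu<0$, there is exactly one anomalous mode, and $S\ge c\varepsilon^{-1/3}$.

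(b) If $-0.8\,\varepsilon^2\le\nu<0$, then $W$ is stable, the anomalous eigenvalue is simple in the even sector and distinct from all odd frequencies, and

$$
E_*^2=\big(\tfrac23+o(1)\big)|\nu|,\qquad S=\big(\tfrac23+o(1)\big)/E_* . \tag{13}
$$

*Proof.* For $\nu\ne0$, consider $T=L_+^{-1}L_-^{-1}$ on the even form domain. It is compact and injective, its eigenvalues are $1/E^2$, and $q_+(Ta,a)=\langle a,L_-^{-1}a\rangle$.

(a) If $\nu>0$, then $q_+$ is an inner product and $T$ is self-adjoint. Since $L_-^{-1}$ has a negative direction, $T$ has a negative eigenvalue. If $\nu=0$, then $(w,0)$ is an additional zero mode. Stability therefore requires $\nu<0$.

In that case, Lemma 2 shows that $q_+$ is nondegenerate with exactly one negative square. Pontryagin's theorem [17] states that a bounded self-adjoint operator in such a space has an eigenvector, possibly complex, with $q_+\le0$. See Ref. [18] for its use in stability problems. By stability and Eq. (4), there is exactly one anomalous mode.

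For this mode,

$$
q_+(a_*^\perp)=|\nu|s_*^2-E_*\ge0. \tag{14}
$$

Lemma 2 gives $\|a_*^\perp\|^2\le C\varepsilon^{-2/3}|\nu|s_*^2\le Cs_*^2$. Hence

$$
1/E_*=-\langle a_*,L_-^{-1}a_*\rangle\le4\|a_*\|^2\le Cs_*^2 .
$$

Multiplying by $E_*\le|\nu|s_*^2$ gives $S\ge s_*^2\ge c|\nu|^{-1/2}\ge c\varepsilon^{-1/3}$.

(b) For $0\le t\le0.6\,\varepsilon^2$, let $Q_t$ be the form $L_+-tL_-^{-1}$ restricted to even functions orthogonal to $w$. Lemma 3(b) gives $Q_t\ge0.1\,q_+$. The equation $L_+a=tL_-^{-1}a$, with $a=sw+a^\perp\neq0$, is then equivalent to

$$
a^\perp=ts\,Q_t^{-1}\beta,\qquad D(t):=\nu-\kappa t-t^2\langle\beta,Q_t^{-1}\beta\rangle=0,
$$

where $Q_t^{-1}$ includes the projection orthogonal to $w$.

Lemma 3(a) gives $\langle\beta,Q_t^{-1}\beta\rangle\le C/\varepsilon$. Thus $D(t)=\nu+(\frac32+o(1))t$, which changes sign on the interval. At any root,

$$
t=\big(\tfrac23+o(1)\big)|\nu|,\qquad \zeta:=\frac{q_+(a^\perp)}{|\nu|s^2}\le C\varepsilon,\qquad q_+(a)=\nu s^2(1-\zeta)<0 .
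$$

Eigenvectors at distinct roots would be $q_+$-orthogonal and both negative, which is impossible. The root is therefore unique, with a one-dimensional eigenspace. It defines $E_*^2=t$, which lies below the odd-sector bound $\frac23\varepsilon^2$.

On the $q_+$-orthogonal complement of $a_*$, the form $q_+$ is an inner product and $T$ is self-adjoint. There $T$ is also positive, because $a_*$ accounts for the only negative direction of $L_-^{-1}$. Together with Lemma 3(c), this proves stability. Equation (14) gives

$$
s_*^2=\frac{E_*}{|\nu|(1-\zeta)}=\frac{2/3+o(1)}{E_*}.
$$

It remains to bound the other $s_j$. We have $q_-(w,b_j)=E_js_j$, $q_+(w,a_j)=\nu s_j$ and $q_-(w)\le q_+(w)=\nu<0$. Each form is nonnegative on the orthogonal complement of its anomalous vector. Bessel's inequality on these complements gives

$$
\sum_{j\ne*}E_js_j^2\le E_*s_*^2,\qquad \sum_{j\ne*}\frac{s_j^2}{E_j}\le\frac{s_*^2}{E_*}-\frac1{|\nu|}=\frac{\zeta s_*^2}{E_*}.
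$$

By the Cauchy-Schwarz inequality, $\sum_{j\ne*}s_j^2\le\sqrt\zeta\,s_*^2$. This completes Eq. (13). ∎

### C. Quantum depletion

The next estimate holds for every stable $W$. It does not assume that the anomalous mode is separated from the phonons.

**Lemma 5.** If $W$ is stable, then

$$
n(x)=\tfrac3{16}\,S\,\big[\mathrm{sech}^4x+o(1)\,p(x)\big]. \tag{15}
$$

*Proof.* We repeatedly use the following fact. If $|\sum_j\xi_jr_j|^2\le B|\xi|^2$ for all real vectors $\xi$, then $\sum_jr_j^2\le B$.

*High modes.* Take finitely many modes with $E_j>\Lambda\ge3$. Let $\mathsf U\xi=\sum\xi_ju_j$, $\mathsf V\xi=\sum\xi_jv_j$ and $\mathsf E=\mathrm{diag}(E_j)$. Then

$$
\mathsf V=\int_0^\infty e^{-\tau A}f^2\,\mathsf U\,e^{-\tau\mathsf E}\,d\tau,\qquad \mathsf U^*\mathsf U-\mathsf V^*\mathsf V=1 .
$$

The first identity gives $\|\mathsf V\|\le\|\mathsf U\|/2$, and the second then gives $\|\mathsf U\|^2\le4/3$. The potential in $A$ is at least $-1$, so comparison with the free heat kernel gives $\|e^{-\tau A}\delta_x\|\le e^\tau\tau^{-1/4}$. Evaluating the integral at $x$ yields

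$$
\sum_{E_j>\Lambda}v_j(x)^2\le C\Lambda^{-3/2}. \tag{16}
$$

All remaining sums in this proof run over $0<E_j\le3$.

*The components $a_j^\perp$.* For $a=\sum\xi_ja_j$, Eq. (4) gives $q_+(a^\perp)\le(3+|\nu|S)|\xi|^2$. Lemma 2(b), Eq. (5) and Lemma 3(a) imply

$$
\sum_ja_j^\perp(x)^2\le Cp(x)(1+|\nu|S),\qquad \sum_j\langle a_j^\perp,\beta\rangle^2\le\frac C\varepsilon(1+|\nu|S). \tag{17}
$$

*Even $b_j$.* The two mode equations give $\langle b_j,w\rangle=\nu s_j/E_j$ and $\langle b_j,w\rangle=E_j\langle a_j,\beta\rangle$. Their product is

$$
\langle b_j,w\rangle^2=\nu s_j\big(\kappa s_j+\langle a_j^\perp,\beta\rangle\big).
$$

Using Eq. (17) and $|\nu|\le C\varepsilon^{2/3}$, we obtain

$$
\sum_j\langle b_j,w\rangle^2\le C|\nu|S+C|\nu|\sqrt{S(1+|\nu|S)/\varepsilon}\le C(1+\varepsilon^{1/3}S).
$$

Apply Lemma 3(d) to $b=\sum\xi_jb_j$, for which $q_-(b)\le3|\xi|^2$. The even modes then satisfy $\sum b_j(x)^2\le Cp(x)(1+\varepsilon^{1/3}S)$.

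*Odd $b_j$.* Consider a shell $k\le E_j\le2k$ with $c\varepsilon\le k\le3$. For $b=\sum\xi_jb_j$ we have $q_-(b)\le2k|\xi|^2$. Also $b=L_+\hat a$, where $\hat a=\sum\xi_ja_j/E_j$ and $q_+(\hat a)\le|\xi|^2/k$. Therefore

$$
\|b\|^4\le q_+(b)\,q_+(\hat a)\le\big(2k|\xi|^2+2\|b\|^2\big)|\xi|^2/k,
$$

which gives $\|b\|^2\le C|\xi|^2/k$.

Write $b=f\theta$, so that $q_-(b)=\frac12\int f^2\theta'^2$. Estimate $\theta(x)-\theta(y)$ by the Cauchy-Schwarz inequality and Eq. (6). Then average over $y\in[1,1+c/k]$, where $f\ge c$. The result is

$$
b(x)^2\le Cp(x)\big[q_-(b)/k+k\|b\|^2\big]\le Cp(x)|\xi|^2 .
$$

By Lemma 3(c), $O(|\ln\varepsilon|)$ shells cover all the odd modes in the sum.

*Total.* These bounds and $S\ge c\varepsilon^{-1/3}$ give

$$
\sum_j\big[(a_j^\perp)^2+b_j^2\big]\le Cp\,\big(|\ln\varepsilon|+\varepsilon^{1/3}S\big)\le C\varepsilon^{1/3}|\ln\varepsilon|\,pS .
$$

In either convention, each term of $n$ has the form $\frac14(s_jw+a_j^\perp\mp b_j)^2$. The Cauchy-Schwarz inequality and Eq. (16) give $n=\frac14Sw^2+o(1)pS$. Since $w\to w_0$, Eq. (15) follows. ∎

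### D. Absence of solitons above threshold

We now prove (i) and (ii). For a stable self-consistent soliton, Eqs. (2) and (15) give

$$
W=\tfrac38\Gamma\varepsilon^3S\,\big[\mathrm{sech}^4x+o(1)p\big].
$$

Insert this in Eq. (7) and use

$$
\int\mathrm{sech}^4x\,(\mathrm{sech}^2x\tanh x)'\,dx=4\int_{-1}^1y^2(1-y^2)^2\,dy=\frac{64}{105}. \tag{18}
$$

We find

$$
\frac{4\nu}{3\varepsilon^2}=-1+o(1)+\Big(\frac8{35}+o(1)\Big)\Gamma\varepsilon S. \tag{19}
$$

Stability requires $\nu<0$, so $\Gamma\varepsilon S$ is bounded. The last term is nonnegative, so $\nu\ge-(\frac34+o(1))\varepsilon^2$. Every stable self-consistent soliton thus lies in the range of Lemma 4(b), whatever the value of $g$.

Substituting Eq. (13), with $E_*=\varepsilon\Omega$, into Eq. (19) gives

$$
\frac12-\Omega^2=\frac{8\Gamma}{105\,\Omega}+o(1).
$$

The density formula follows from $\tilde n=\sqrt\mu\,n$ and Eq. (15). This proves (i).

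In particular, $\Omega$ is bounded. Multiplying by $\Omega$ gives $\frac8{105}\Gamma\le\frac1{3\sqrt6}+o(1)$, which proves (ii).

### E. Two branches below threshold

To prove (iii), let $\Gamma\le\Gamma_c-\eta$. Fix $\alpha_1\in(35/32,\,105/64)$, and then a small $\delta>0$. Constants in this subsection may depend on $\eta$ and $\alpha_1$. For $0\le\alpha\le\alpha_1$ and even continuous $\psi$ with $|\psi|\le\delta p$, put

$$
W=\varepsilon^2\max(\alpha\,\mathrm{sech}^4x+\psi,\,0).
$$

Then $W\le C\varepsilon$, so $W$ is admissible.

*Stability of these potentials.* For $W=0$, let $x_1$ be the first positive zero of $f'$. Since $L_+f'=-\varepsilon^2xf$, the trial function $f'\mathbf 1_{|x|<x_1}$ shows that $\nu<0$.

Along the path $\tau W$ with $0\le\tau\le1$, Eqs. (7) and (18) give $\nu\le-c\varepsilon^2$ whenever $\nu\le0$. By continuity, $\nu$ stays negative. Equation (7) also gives $\nu\ge-0.8\,\varepsilon^2$. Lemma 4(b) therefore shows that $W$ is stable, with

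$$
\Omega^2=\frac12-\frac{32}{105}\,\alpha+O(\delta)+o(1). \tag{20}
$$

*The self-consistency map.* Define

$$
\alpha'=2\Gamma\varepsilon\,n(0),\qquad \psi'=2\Gamma\varepsilon\,n-\alpha'\,\mathrm{sech}^4x .
$$

Equations (13) and (15) give $|\psi'|\le\delta p$ for small $\varepsilon$, and

$$
\alpha'=(1+o(1))\frac{\Gamma}{4\Omega}=F(\alpha)+O(\delta)+o(1),\qquad F(\alpha)=\frac{\Gamma}{4\sqrt{\frac12-\frac{32}{105}\alpha}} . \tag{21}
$$

At fixed $\varepsilon$, the map $(\alpha,\psi)\mapsto(\alpha',\psi')$ is continuous and compact in the supremum norm. To see this, take any sequence of inputs. Pass to a subsequence along which $\alpha$ converges and $W$ converges weak-$*$ in $L^\infty$. The limit is admissible and obeys $|W-\varepsilon^2\alpha\,\mathrm{sech}^4x|\le\delta\varepsilon^2p$, so the preceding stability argument applies to it.

The profiles $f$ converge uniformly, by compactness and uniqueness. The form domain embeds compactly in $L^2$, so $L_\pm$ converge in norm as maps from that domain to its dual. The spectral projections of Eq. (1) therefore converge, and by Eq. (5) their diagonal kernels converge uniformly.

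The anomalous eigenvalue is simple, and all other Krein signs are positive. Hence the partial sums of $n$ below any $\Lambda$ outside the limiting spectrum are determined by these kernels and converge uniformly. Equation (16) controls the tails. This proves both continuity and compactness.

*Fixed points.* At $\alpha=0$ we have $\alpha'>\alpha$. At $\alpha=35/32$ we have $\alpha'<\alpha$ for small $\delta$, because

$$
F(35/32)=\frac{35}{32}\,\frac{\Gamma}{\Gamma_c}.
$$

If $\Gamma\ge\eta$, we may choose $\alpha_1$ so close to $105/64$ that $\alpha'>\alpha$ at $\alpha_1$.

Let $P_I$ be the nearest-point projection onto an interval $I$. Apply Schauder's theorem on $I\times\{|\psi|\le\delta p\}$ to

$$
(\alpha,\psi)\mapsto\big(P_I[\alpha\pm(\alpha'-\alpha)],\ \psi'\big).
$$

Use the plus sign for $I=[0,35/32]$ and the minus sign for $I=[35/32,\alpha_1]$. The endpoint inequalities force each fixed point into the interior of its interval. There $\alpha'=\alpha$ and $\psi'=\psi$, so

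$$
\alpha\,\mathrm{sech}^4x+\psi=2\Gamma\varepsilon n\ge0,
$$

and Eq. (2) holds.

The two solutions have different values of $W(0)=\varepsilon^2\alpha$. By Eq. (20) and part (i), their frequencies approach $\Omega_+$ and $\Omega_-$, respectively. This completes the proof of the theorem. ∎

### F. Critical notch density and iterative solutions

The same estimates describe the instability reported in Ref. [15]. Consider a prescribed admissible potential $W=\varepsilon^2[\alpha\,\mathrm{sech}^4x+o(1)p]$ with $\alpha$ fixed. It is stable for $\alpha<105/64$, as shown above. For $\alpha>105/64$, Eq. (7) rules out $\nu\le0$, and Lemma 4(a) gives an imaginary frequency. To leading order, the critical notch density is therefore

$$
\tilde n(0)=\frac{105}{128\,g\mu}. \tag{22}
$$

The self-consistent branches end earlier, at $\alpha=35/32$. This is two thirds of the density in Eq. (22).

Now fix $\Gamma$ and iterate Eq. (2) from $\tilde n=0$. By Eqs. (20) and (21), the limiting anomalous frequencies obey

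$$
\Omega_0^2=\frac12,\qquad \Omega_{k+1}^2=\frac12-\frac{8\Gamma}{105\,\Omega_k},
$$

as long as the right side is positive. A negative value means that the next iterate has an imaginary frequency.

For $\Gamma<\Gamma_c$ this sequence decreases to $\Omega_+$. For $\Gamma>\Gamma_c$ it decreases without a fixed point, so the right side becomes nonpositive after finitely many steps. For $\Gamma>105/(16\sqrt2)\approx4.64$, the first update is already unstable.

Reference [15] considers 2000 $^{87}$Rb atoms with scattering length $a_s=100a_0$, $\omega_z=2\pi\times4.55$ Hz and $\omega_\perp=20\omega_z$. With the standard coupling $g=2a_s\omega_\perp/(a_{\rm osc}\omega_z)$, the TF formulas give $g\approx0.042$, $\mu\approx12.5$ and $\Gamma\approx23$. This is far above threshold, which is consistent with the loss and reappearance of the anomalous mode seen there. Equation (22) gives $\tilde n(0)\approx1.6$, against the reported $2.312$. The comparison is only indicative, because $\mu$ is moderate and our proof gives no explicit value of $\mu_0$.

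## V. Conclusions

We have turned the depletion induced instability of a trapped dark soliton into a sharp criterion. In the TF limit, weakly depleted stable solutions of the HFB-Popov equations exist for $g\mu^{5/2}<35/(8\sqrt6)$ and cease to exist above this value. Below the threshold there are two branches. Their anomalous frequencies solve Eq. (12) and meet at $\omega_z/\sqrt6$, where the notch density is two thirds of that needed to make the mode soft.

Every stable self-consistent soliton is asymptotic to a root of Eq. (12), but we have not proved uniqueness within each branch. States that violate Eq. (3) and binary mixtures are not covered. The theorem also concerns the HFB-Popov equations, which keep $\tilde n$ fixed when the soliton is displaced. It does not assert an exponential instability of the exact many-body dynamics, in which the depleted atoms can follow the notch.

## References

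1. S. Burger *et al.*, Phys. Rev. Lett. **83**, 5198 (1999).
2. J. Denschlag *et al.*, Science **287**, 97 (2000).
3. C. Becker *et al.*, Nat. Phys. **4**, 496 (2008).
4. A. Weller *et al.*, Phys. Rev. Lett. **101**, 130401 (2008).
5. A. E. Muryshev, H. B. van Linden van den Heuvell, and G. V. Shlyapnikov, Phys. Rev. A **60**, R2665 (1999).
6. T. Busch and J. R. Anglin, Phys. Rev. Lett. **84**, 2298 (2000).
7. D. Pelinovsky, *Asymptotic properties of excited states in the Thomas-Fermi limit*, arXiv:0911.4737.
8. D. E. Pelinovsky and P. G. Kevrekidis, *Dark solitons in external potentials*, arXiv:cond-mat/0610881.
9. J. Takahashi, Y. Nakamura, and Y. Yamanaka, *Dynamical instability induced by zero mode under symmetry breaking external perturbation*, arXiv:1312.0426.
10. I. Ianni, S. Le Coz, and J. Royer, *On the Cauchy problem and the black solitons of a singularly perturbed Gross-Pitaevskii equation*, arXiv:1506.03761.
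11. C. K. Law, P. T. Leung, and M.-C. Chu, J. Phys. B **35**, 3583 (2002).
12. J. Dziarmaga and K. Sacha, Phys. Rev. A **66**, 043620 (2002).
13. A. Griffin, Phys. Rev. B **53**, 9341 (1996).
14. S. M. M. Virtanen, T. P. Simula, and M. M. Salomaa, Phys. Rev. Lett. **86**, 2704 (2001).
15. A. Roy and D. Angom, *Fluctuation and interaction induced instability of dark solitons in single and binary condensates*, arXiv:1405.6459.
16. H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).
17. L. S. Pontryagin, Izv. Akad. Nauk SSSR Ser. Mat. **8**, 243 (1944).
18. M. Chugunova and D. Pelinovsky, J. Math. Phys. **51**, 052901 (2010).
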